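# Exact mutual distribution of two partial solutions in 1D localization: the complete set of phase transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the mutual distribution of two independent solutions $y_1,y_2$ of the 1D Schrödinger equation with a white-noise potential, at every energy and every length. It is expressed through the spectral determinant of a quartic oscillator. One transcendental equation gives the exponents of the moments $\langle y_1^{m_1}y_2^{m_2}\rangle$ for all real $m_1,m_2$. We prove that the critical values of the determinant decrease strictly with energy, and deduce the complete phase diagram. A conjugate pair of exponents either never becomes real, or does so at exactly one energy, with a square-root singularity. We determine which case holds for every pair. All oscillation frequencies increase strictly with energy. The sign of the wave field has one sharp transition, from monotone to oscillating correlations, and it lies in the initial forbidden band.

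## 1. Introduction

Since the works of Anderson [1] and of Mott and Twose [2], localization in one dimension has been understood through the exponential growth of solutions. Solutions also oscillate, and the mutual distribution of two independent solutions describes both effects. There are three reasons to want it exactly: (a) its log-normal approximation fails near the band edge (Secs. 2, 3); (b) the passage of its exponents from complex to real values has been proposed as a phase transition (Secs. 4–6); (c) it determines what is seen when one follows the sign of a wave field (Sec. 7).

We consider
$$-y''+V(x)y=Ey,\qquad \langle V(x)V(x')\rangle=W^2\delta(x-x'),\tag{1}$$
with a centered Gaussian potential. We set $W^2=2$, so that energies are measured in units of $(W^2/2)^{2/3}$. Let $c(x),s(x)$ be the solutions with $c(0)=s'(0)=1$ and $c'(0)=s(0)=0$. For a fixed $k>0$, the solutions that start as running waves are
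$$y_{1,2}=c\pm iks=|y_1|e^{\pm i\theta},\qquad \theta(0)=0.\tag{2}$$
Since $\theta'=k/|y_1|^2>0$, the integer part $n(L)$ of $\theta(L)/\pi$ is the number of zeros of $s$ in $(0,L]$. The moments at $x=L$ are defined for all real orders by
$$\langle y_1^{m_1}y_2^{m_2}\rangle=\langle |y_1|^q e^{i\nu\theta}\rangle,\qquad q=m_1+m_2,\quad \nu=m_1-m_2 .\tag{3}$$

Suslov [3] found that the mutual distribution is log-normal deep in the allowed and forbidden bands, but not at the band edge. He obtained the first correction by matching cumulants to the first four moments. He also argued that conjugate exponents become real at some energy ${\cal E}_0$, that the mean phase stops growing there, and that the sign of the field reveals this transition. His argument compares two asymptotic regions, and does not determine the number of singular points in between.

Amplitude and phase have been studied separately. The mean number of zeros is classical [4]. Even moments of the amplitude follow from finite matrices [5], and its moments of arbitrary order from a spectral problem for the Riccati variable [6, 7]. Fyodorov and Le Doussal [8] treat the counting of zeros by a twisted boundary condition, and relate the absence of zeros to the oscillator (4) with integer $q$. The finite matrices also describe the quasi-exactly solvable quartic potential [9, 10]. Eremenko and Gabrielov [11] proved that its real spectrum consists of $\lfloor q/2\rfloor+1$ curves, but their theorem does not count the turning points of these curves.

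Our results involve the operator
$$H=-\frac{d^2}{dz^2}+\frac{(z^2+E)^2}{4}-(q+1)z\tag{4}$$
on the real line, and its spectral determinant $D(\lambda)$, normalized in Sec. 2.

**(A)** The mutual distribution at any $E$ and $L$ is given by Eq. (12). In particular,
$$\int_0^\infty e^{-\lambda L}\langle y_1^{m_1}y_2^{m_2}\rangle\,dL=\frac{A(\lambda)}{D(\lambda)-e^{i\pi\nu}},\tag{5}$$
with an explicit entire function $A$. The exponents $\kappa_{m_1m_2}$ are the roots of $\ln D=i\pi\nu$, labelled as in Sec. 3. For nonnegative integer orders they are the exponents of [3].

**(B)** Let $m_1>m_2$ be real. The pair $\kappa_{m_1m_2},\kappa_{m_2m_1}$ is non-real and analytic at all energies in two cases:

- $m_1-m_2$ is not an integer;
- $m_1,m_2$ are integers with $m_1\ge0>m_2$.

In every other case there is **exactly one** threshold $E_{m_1m_2}$. The pair is real below it, complex conjugate above it, and analytic on both sides. Near the threshold it equals
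$$\mu\pm a\sqrt{E_{m_1m_2}-E}+O(E-E_{m_1m_2}),\qquad \mu\ \text{real},\quad a>0.\tag{6}$$

**(C)** For $m_1>m_2$, the frequency ${\rm Im}\,\kappa_{m_1m_2}$ increases strictly with $E$ wherever it is nonzero.

**(D)** There is an energy $E_*<0$ such that $\langle{\rm sgn}\,s(L)\rangle$ is positive at all lengths for $E\le E_*$, and changes sign infinitely often for $E>E_*$.

The main step is the monotonicity argument of Sec. 4.

## 2. Complete distribution at arbitrary energy

*The determinant.* Put $\phi(z)=z^3/3+Ez$. We use the following results of Sibuya [12]. For each integer $l$, the equation $(H+\lambda)u=0$ has a unique solution with
$$u_l=\begin{cases}z^{q}e^{-\phi/2}\,[1+O(1/z)],& l\text{ even},\\ z^{-q-2}e^{\phi/2}\,[1+O(1/z)],& l\text{ odd},\end{cases}\tag{7}$$
in closed subsectors of $|\arg z-l\pi/3|<\pi/2$. It is entire in $z,\lambda,E,q$, and of order $3/4$ in $\lambda$. The asymptotics is locally uniform in the parameters and can be differentiated.

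By (7), $u_lu_{l+1}'-u_l'u_{l+1}=(-1)^l$. Hence there are Stokes multipliers $C_1,C_2$ with
$$u_2=u_0+C_1u_1,\qquad u_3=u_1+C_2u_2 .\tag{8}$$
The solutions decaying at $\pm\infty$ are $u_+=u_0$ and $u_-=e^{i\pi q}u_3$. Both are real for real $z$ and real parameters. Define
$$D(\lambda)=u_+u_-'-u_+'u_-=e^{i\pi q}(1+C_1C_2).\tag{9}$$
We write $D_q$ when the value of $q$ matters. The reflection $z\to-z$ gives $D_q=D_{-2-q}$.

For $F=e^{\phi/2}u_+$ and $G=e^{-\phi/2}u_-$, Eqs. (7)–(9) give
$$\frac{F}{|z|^q}\to\begin{cases}1,&z\to+\infty,\\ D,&z\to-\infty,\end{cases}\qquad \frac{G}{|z|^{-q-2}}\to\begin{cases}D,&z\to+\infty,\\ 1,&z\to-\infty.\end{cases}\tag{10}$$

From now on $E$ and $q$ are real. The zeros of $D$ are simple and equal to $-\varepsilon_p$, where $\varepsilon_0<\varepsilon_1<\dots$ are the eigenvalues of $H$. For $\lambda>-\varepsilon_0$, the functions $F,G$ and $D$ are positive. As the order of $D$ is less than one, Hadamard's theorem gives
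$$D(\lambda)=D(\lambda_0)\prod_{p\ge0}\Big(1+\frac{\lambda-\lambda_0}{\varepsilon_p+\lambda_0}\Big),\qquad \lambda_0>-\varepsilon_0.\tag{11}$$
By Weyl's law, $\varepsilon_p\simeq{\rm const}\cdot p^{4/3}$. Therefore $\ln D\simeq{\rm const}\cdot\lambda^{3/4}$ as $\lambda\to+\infty$, with a constant independent of $E$.

*The distribution.* We claim that for every real $q$, all large $\lambda$, and $n=0,1,\dots$,
$$\int_0^\infty e^{-\lambda L}\Big\langle |s(L)|^q\,\delta\Big(z-\frac{c(L)}{s(L)}\Big)\,\delta_{n,n(L)}\Big\rangle dL=\frac{G(z)}{D^{\,n+1}}.\tag{12}$$
The left side is a Laplace transform in $L$ and a Mellin transform in $|s|$. So (12) determines the joint law of $c$, $s$ and $n$, and hence of $y_1$, $y_2$ and $\theta$.

To prove it, first reflect the potential on $[0,L]$, which preserves its law. The solution $s(x)$ is replaced by $s(L)c(L-x)-c(L)s(L-x)$. At $x=L$ this function has the value $s(L)$ and the derivative $c(L)$. By Sturm's separation theorem it has $n(L)$ zeros in $(0,L]$. We may therefore replace $c/s$ in (12) by $z=s'/s$.

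The pair $(y,y')$ is a diffusion with generator $y'\partial_y-Ey\partial_{y'}+y^2\partial_{y'}^2$. On functions $|y|^qf(y'/y)$ it acts as
$${\cal L}=\frac{d^2}{dz^2}-(z^2+E)\frac{d}{dz}+qz=-e^{\phi/2}He^{-\phi/2}.\tag{13}$$
Let $\tau$ be the first positive zero of $s$. On $(0,\tau)$ the variable $z$ runs from $+\infty$ to $-\infty$. Put $r^2=s^2+s'^2$. The Itô equation for $\ln r$ has bounded coefficients, so $\sup_xe^{-\lambda x}r^q$ is integrable for large $\lambda$.

Since ${\cal L}F=\lambda F$, the process $e^{-\lambda x}|s|^qF(z)$ is a local martingale on $(0,\tau)$. By (10) it is bounded by a multiple of $e^{-\lambda x}r^q$. Its limits at the two ends are $1$ and $De^{-\lambda\tau}|s'(\tau)|^q$. Hence
$$\big\langle e^{-\lambda\tau}|s'(\tau)|^q\big\rangle=1/D(\lambda).\tag{14}$$
The Laplace transform of a positive measure is singular at its abscissa of convergence. So (14) holds for all $\lambda>-\varepsilon_0$, and the average diverges for smaller $\lambda$.

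Next take a smooth $h(z)$ of compact support and put $R=e^{\phi/2}(H+\lambda)^{-1}e^{-\phi/2}h$, so that $(\lambda-{\cal L})R=h$. The resolvent kernel is $u_+(z_>)u_-(z_<)/D$. To the right of the support, therefore, $R=FD^{-1}\int Gh\,dz$. To the left, $R$ decays faster than any power. Itô's formula for $e^{-\lambda x}|s|^qR(z)$, with the same domination, gives
$$\Big\langle\int_0^\tau e^{-\lambda x}|s|^qh(z)\,dx\Big\rangle=\frac1D\int Gh\,dz .$$
This is (12) for $n=0$. At each zero the solution restarts, multiplied by the current value of $s'$. By the strong Markov property and (14), each completed interval contributes a factor $1/D$. This proves (12).

Finally, $|y_1|=|s|\,|z+ik|$ and $\theta=\pi n+\arg(z+ik)$, where $z=c/s$. Summing the geometric series in $n$ gives (5), for any complex $\nu$, with
$$A(\lambda)=\int_{-\infty}^\infty (z+ik)^{m_1}(z-ik)^{m_2}G(z)\,dz .\tag{15}$$
The powers take their principal values. By (10) the integrand is $O(z^{-2})$, locally uniformly in $\lambda$, so $A$ is entire.

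## 3. Configuration of the exponents

On the interval $I_j=(-\varepsilon_j,-\varepsilon_{j-1})$, $j\ge1$, the sign of $D$ is $(-1)^j$. By Sturm's theorem, $F$ and $G$ each have exactly $j$ real zeros there. The function $D'/D=\sum_p(\lambda+\varepsilon_p)^{-1}$ decreases from $+\infty$ to $-\infty$ on $I_j$. So $I_j$ contains one critical point $\mu_j$, which is nondegenerate. Put
$$M_j=|D(\mu_j)|>0.\tag{16}$$

Take the branch of $\ln D$ that is real for $\lambda>-\varepsilon_0$. In the upper half-plane $\mathbb C_+$ we have ${\rm Im}(D'/D)<0$. Integrating along a segment gives
$$\ln D(\lambda')-\ln D(\lambda)=w\,(\lambda'-\lambda),\qquad {\rm Im}\,w<0,\tag{17}$$
for points of the closed half-plane that are not both real. It follows (Appendix 1) that $\ln D$ maps $\mathbb C_+$ conformally onto the slit half-plane
$$\Omega=\mathbb C_+\setminus\bigcup_{j\ge1}\{t+i\pi j:\ t\le\ln M_j\}.\tag{18}$$
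Such "comb" mappings are a standard tool [13].

Define the exponents by
$$\ln D_{m_1+m_2}(\kappa_{m_1m_2})=i\pi(m_1-m_2).\tag{19}$$
There are three cases.

- For $\nu=0$, the root is real and lies to the right of $-\varepsilon_0$.
- For $\nu>0$ with $i\pi\nu\in\Omega$, there is one root in $\mathbb C_+$. We put $\kappa_{m_2m_1}=\overline{\kappa_{m_1m_2}}$.
- For $\nu=j$ with $M_j\ge1$, the point $i\pi\nu$ lies on a slit. The pair $\kappa_{m_1m_2}\ge\kappa_{m_2m_1}$ then consists of the two roots of $D=(-1)^j$ in $I_j$. They coincide when $M_j=1$.

Thus **a pair is real exactly when $\nu$ is an integer $j$ and $M_j\ge1$.**

The zeros of the denominator in (5) are the numbers $\kappa_{m_1+l,\,m_2-l}$, $l\in\mathbb Z$. At fixed $q$, the real parts of the exponents decrease strictly with $|\nu|$. This follows from (17), or from the order of the intervals $I_j$ when both roots are real.

Appendix 2 shows that, for any real $b$,
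$$\langle y_1^{m_1}y_2^{m_2}\rangle=\sum_{{\rm Re}\,\lambda\ge b}{\rm Res}\,\frac{A(\lambda)e^{\lambda L}}{D(\lambda)-e^{i\pi\nu}}+O(e^{bL}),\tag{20}$$
where the sum is finite. It also shows that $A(\kappa_{m_1m_2})\ne0$ for $0\le\nu\le1$. In this range $\kappa_{m_1m_2}$ gives the leading behavior of the moment.

*Integer orders.* For $q=N\in\{0,1,\dots\}$ we have
$${\cal L}z^p=p(p-1)z^{p-2}-Ep\,z^{p-1}+(N-p)z^{p+1}.\tag{21}$$
So $\cal L$ preserves the polynomials of degree at most $N$. Its matrix governs the moments $\langle y^{N-p}y'^p\rangle$, and its eigenvalues are the exponents studied in [3]. We show that they are $\kappa_{N0},\kappa_{N-1,1},\dots,\kappa_{0N}$.

By (21), an eigenpolynomial has degree exactly $N$. It is therefore proportional to $F$, and (10) gives $D=(-1)^N$. For an eigenvalue in $I_j$, the polynomial has $j$ real zeros, so $j\le N$. For an eigenvalue in $\mathbb C_+$, the argument of the polynomial changes along the real line by ${\rm Im}\ln D$ (Appendix 1), and this change is at most $\pi N$. Every eigenvalue thus belongs to the stated list of $N+1$ numbers.

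At large $E$ the eigenvalues are close to $i(N-2p)\sqrt E$ and are distinct. Their discriminant is a polynomial in $E$, so they are distinct at all but finitely many energies. They then exhaust the list, and continuity covers the remaining energies.

*Large deviations.* Take $\nu=-it$ with real $t$ in (20). Let $\Lambda(q,t)>-\varepsilon_0$ be the root of
$$\ln D_q(\Lambda)=\pi t .\tag{22}$$
By (11), all other roots of $D=e^{\pi t}$ have smaller real parts. The residue at $\Lambda$ is positive because $G>0$. Hence $L^{-1}\ln\langle|y_1|^qe^{t\theta}\rangle\to\Lambda(q,t)$, and $\Lambda$ is analytic in all real $q,t,E$.

By the Gärtner–Ellis theorem [14], the pair $(\ln|y_1|,\theta)/L$ obeys a large deviation principle whose rate function is the Legendre transform of $\Lambda$. This replaces the log-normal form at every energy. That form is never exact, since $\Lambda$ grows as $t^{4/3}$ when $t\to+\infty$.

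## 4. Motion of the slits with energy

The heights $\pi j$ of the slits do not depend on $E$, but their tips do. We prove that a tip never stops:
$$\partial M_j/\partial E\ne0\quad\text{for all real }E,q\text{ and all }j\ge1.\tag{23}$$
The idea is that the connection data of a polynomial potential determine it locally. It goes back to Nevanlinna, Sibuya and Bakken [12, 15], and underlies the parametrization in [11]. Here we know the variation of only one function, $D$. Reality and a suitable choice of direction supply the rest.

*Vanishing of a Stokes multiplier.* Let $\lambda$ be real. If $C_1=0$, then $u_0=u_2$, and (7) gives $F=O(|z|^q)$ for $0\le\arg z\le\pi$. By reflection the same bound holds in the lower half-plane. So $F$ is a polynomial of degree $q$. If $C_2=0$, then $u_3=u_1$, and in the same way $G$ is a polynomial of degree $-q-2$. These two degrees cannot both be nonnegative, so
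$$(C_1,C_2)\neq(0,0).\tag{24}$$

*Proof of (23).* Since $\mu_j$ is nondegenerate, $M_j$ is analytic in $E$, and $\partial_EM_j=(-1)^j\partial_ED$ at $\lambda=\mu_j$. Suppose that this derivative vanishes. Then $\delta D=0$ at that point for every $\delta=\alpha\partial_\lambda+\beta\partial_E$ with real $\alpha,\beta$.

By (9), $\delta(C_1C_2)=0$. In view of (24), this means
$$\delta C_1=tC_1,\qquad \delta C_2=-tC_2,$$
where the complex number $t$ depends linearly on $(\alpha,\beta)$. Choose $(\alpha,\beta)\neq(0,0)$ so that $t$ is real. This is one linear condition on two real numbers. Define
$$\dot u_l=\delta u_l-(-1)^l\,\frac t2\,u_l .$$
Differentiating (8) shows that the $\dot u_l$ obey the same relations as the $u_l$:
$$\dot u_2=\dot u_0+C_1\dot u_1,\qquad \dot u_3=\dot u_1+C_2\dot u_2 .$$
Consequently one entire function of $z$ has the four representations
$$B=u_0\dot u_1-u_1\dot u_0=u_2\dot u_1-u_1\dot u_2=u_2\dot u_3-u_3\dot u_2=\frac{u_0\dot u_3-u_3\dot u_0}{1+C_1C_2}.\tag{25}$$

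The last one equals $(u_+\delta u_--u_-\delta u_++tu_+u_-)/D$. As $t$ is real, $B$ is real on the real axis.

The first three representations control $B$ at infinity. In the sector $l\pi/3\le\arg z\le(l+1)\pi/3$, Eq. (7) applies to both $u_l$ and $u_{l+1}$. It gives
$$u_lu_{l+1}=O(z^{-2}),\qquad \dot u_l/u_l=O(z),\qquad \dot u_{l+1}/u_{l+1}=O(z),$$
because $\delta\phi=\beta z$. Taking $l=0,1,2$, we get $B=O(1/z)$ in the closed upper half-plane. By reflection this holds everywhere, and Liouville's theorem gives $B\equiv0$.

Thus $\dot u_0=fu_0$ and $\dot u_1=fu_1$ with the same function $f(z)$. Write $(H+\lambda)u=0$ as $u''=Uu$. Its variation is $\dot u''=U\dot u+(\delta U)u$, so
$$(f''-\delta U)\,u_l+2f'u_l'=0,\qquad l=0,1 .$$
The Wronskian of $u_0,u_1$ is nonzero. Hence $f'=0$ and $\delta U=0$. But $\delta U=\alpha+\beta(z^2+E)/2$ does not vanish identically. This contradiction proves (23).

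## 5. The depth of the allowed and forbidden bands

It remains to find the limits of $M_j$. For $|E|\ge1$ put $r^2=s'^2+|E|s^2$, and let $p$ be real. The generator applied to $r^p$ is at most $\gamma r^p$, where $\gamma=c_p/E$ for $E>0$ and $\gamma=c_p\sqrt{|E|}$ for $E<0$. The constant $c_p$ depends only on $p$. So $e^{-\lambda x}r^p$ is a supermartingale for $\lambda\ge\gamma$, and
$$\langle e^{-\lambda\tau}|s'(\tau)|^p\rangle\le1\qquad(\lambda\ge\gamma).\tag{26}$$

*Allowed band.* Let $E\to+\infty$. In the variable $\sqrt E\,x$ the noise tends to zero, so $\sqrt E\,\tau\to\pi$ and $|s'(\tau)|\to1$ in probability. Eq. (26) with $p=2q$ gives uniform integrability in (14). Hence $1/D(\xi\sqrt E)\to e^{-\pi\xi}$ for $\xi>0$. By Vitali's theorem the convergence is locally uniform in ${\rm Re}\,\xi>0$.

Use (11) with $\lambda_0=\sqrt E$, and put $v_p=\sqrt E/(\sqrt E+\varepsilon_p)>0$. Convergence of the first two logarithmic derivatives at $\xi=1$ gives $\sum v_p\to\pi$ and $\sum v_p^2\to0$. The product formula then gives $\ln D(\xi\sqrt E)\to\pi\xi$ locally uniformly in the whole plane. By Hurwitz's theorem, any given point of $\mathbb C_+$ belongs to $\Omega$ when $E$ is large. Therefore
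$$M_j\to0\qquad(E\to+\infty).\tag{27}$$

*Forbidden band.* Let $E=-\varkappa^2\to-\infty$. By the symmetry of $D$ we may assume $q\ge-1$. After $z=\varkappa z'$, the operator $\varkappa^2H$ is semiclassical, with large parameter $\varkappa^3$ and nondegenerate wells at $z'=\pm1$. Its linear term is dominated at infinity by the quartic one.

The harmonic approximation theorem [16] states that each level is asymptotic to the corresponding level of the two harmonic wells taken together. Thus $\varepsilon_p/\varkappa\to e_p$, where $e_0\le e_1\le\dots$ is the ordered union, with multiplicity, of
$$\{-q,\,-q+2,\,\dots\}\quad\text{and}\quad\{q+2,\,q+4,\,\dots\}.$$
We have $e_{j-1}=e_j$ only in the *resonant case*, where $q$ is an integer and $j=q+2,q+4,\dots$.

Suppose first that $e_{j-1}<e_j$. Fix $\xi_1\in(-e_j,-e_{j-1})$ and a large constant $\xi_0$. We bound $D(\xi_0\varkappa)$ from below and then move to $\xi_1\varkappa$.

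The mean distance between zeros is [4]
$$\bar\tau=\langle\tau\rangle=\pi^2[{\rm Ai}^2(-E)+{\rm Bi}^2(-E)],\tag{28}$$
so $\ln\bar\tau\simeq4\varkappa^3/3$. By (14) and (11), $D_0(0)=1$ and $D_0(\lambda)\ge1+\lambda\bar\tau$ for $\lambda>0$. The Cauchy–Schwarz inequality in (14) gives $D_q^2\ge D_0D_{2q}$, and $D_{2q}(\xi_0\varkappa)\ge1$ by (26). Hence
$$\ln D_q(\xi_0\varkappa)\ge\big(\tfrac23-o(1)\big)\varkappa^3 .\tag{29}$$

For large $\xi_0$, the potential of $H+\xi_0\varkappa$ is at least $P=(z^2-\varkappa^2)^2/8+\varkappa$. The Golden–Thompson–Symanzik inequality [17] reads
$${\rm Tr}\,e^{-t(-d^2/dz^2+P)}\le(4\pi t)^{-1/2}\int e^{-tP}dz .$$
Integrating it over $t$ gives
$$\sum_p\frac{\varkappa}{\varepsilon_p+\xi_0\varkappa}\le\frac\varkappa2\int\frac{dz}{\sqrt P}=O(\varkappa^{3/2}).\tag{30}$$

By (11), $D(\xi_1\varkappa)/D(\xi_0\varkappa)=\prod_p(1-x_p)$, where $x_p=(\xi_0-\xi_1)\varkappa/(\varepsilon_p+\xi_0\varkappa)$. Beyond a fixed index we have $x_p\le1/2$, and so $1-x_p\ge e^{-2x_p}$. The finitely many other factors have nonzero limits. By (30), the modulus of the product is at least $e^{-O(\varkappa^{3/2})}$. Since $\xi_1\varkappa\in I_j$ for large $\varkappa$, Eq. (29) gives
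$$M_j\to\infty\qquad(E\to-\infty,\ \text{nonresonant case}).\tag{31}$$

*Resonant case.* Suppose that $M_j\ge1$ at some energy. Then $D=(-1)^j=e^{i\pi q}$ at some $\lambda\in I_j$, and (9) gives $C_1C_2=0$. By Sec. 4, $C_2=0$ is impossible, because $-q-2<0$. If $C_1=0$, then $F$ is a polynomial of degree $q$ with $j>q$ real zeros, which is also impossible. Therefore
$$M_j<1\quad\text{at all energies (resonant case).}\tag{32}$$

## 6. Consequences for the phase transition

The function $M_j(E)$ is positive, has no stationary point by (23), and tends to zero by (27). Hence
$$\partial M_j/\partial E<0\quad\text{for all }E,q,j.\tag{33}$$

*The thresholds.* In the nonresonant case, (27), (31) and (33) show that $M_j=1$ at exactly one energy. By Sec. 3, the pair with $\nu=j$ is real below this energy and non-real above it. Away from it the roots are simple, and therefore analytic in $E$. Expanding $\ln|D|$ at the threshold gives (6), with
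$$\mu=\mu_j,\qquad a^2=\frac{-2\,\partial_E\ln M_j}{\sum_p(\mu_j+\varepsilon_p)^{-2}}>0 .$$

In the resonant case, and for noninteger $\nu$, the point $i\pi\nu$ always lies in $\Omega$. The pair is then non-real and analytic at all energies.

For $q\ge-1$, resonance means that $m_1,m_2$ are integers with $m_1\ge0>m_2$. The symmetry $q\to-2-q$ acts as $(m_1,m_2)\to(-1-m_2,-1-m_1)$ and preserves this condition. This proves (B).

In particular, for the moments of integer order $N$, exactly $\lfloor(N+1)/2\rfloor$ pairs become real as the energy is lowered, and none becomes complex again. Each curve of [11] with both ends in the forbidden band has exactly one turning point.

For $N=1,2,3$ the characteristic polynomials of (21) are
$$\kappa^2+E,\qquad \kappa^3+4E\kappa-4,\qquad (\kappa^2+E)(\kappa^2+9E)-24\kappa,$$
in agreement with [3]. Their discriminants vanish at
$$E_{10}=0,\qquad E_{20}=-\Big(\frac{27}{16}\Big)^{1/3},$$
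$$E_{21}=\tfrac12\big(13\sqrt{13}-35\big)^{1/3},\qquad E_{30}=-\tfrac12\big(13\sqrt{13}+35\big)^{1/3}.$$
The last two are assigned by comparing the real parts of the roots at $E=0$.

The change from conjugate to real exponents proposed in [3] therefore does occur, but its energy depends on the order of the moment. It does not affect typical solutions. The function $\Lambda$ of (22) is analytic in $E$, and the mean phase velocity $\partial_t\Lambda(0,0)=\pi/\bar\tau$ is positive at every energy.

*The frequencies.* Let $E'>E$. By (33), $\Omega(E)$ is a proper subset of $\Omega(E')$. So
$$\Phi=(\ln D|_{E'})^{-1}\circ\ln D|_E$$
maps $\mathbb C_+$ into itself, but not onto itself. It sends $\kappa_{m_1m_2}(E)$ to $\kappa_{m_1m_2}(E')$ whenever the former lies in $\mathbb C_+$.

The function $\Phi$ is real for $\lambda>-\varepsilon_0$. Moreover $\Phi(\lambda)/\lambda\to1$ as $\lambda\to+\infty$, because the leading asymptotics of $\ln D$ does not depend on $E$. The Nevanlinna representation therefore gives
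$${\rm Im}\,\Phi(\lambda)={\rm Im}\,\lambda\,\Big[1+\int_{-\infty}^{-\varepsilon_0}\frac{d\sigma(t)}{|t-\lambda|^2}\Big],$$
with a positive measure $\sigma$. This measure is nonzero, since $\Phi$ is not onto. Hence ${\rm Im}\,\Phi(\lambda)>{\rm Im}\,\lambda$, which proves (C).

## 7. The transition in the sign of the field

Put $q=0$. Then $F\equiv1$ at $\lambda=0$, so $\varepsilon_0>0$ and $D=\prod_p(1+\lambda/\varepsilon_p)$. By (14), $\tau$ is a sum of independent exponential variables with rates $\varepsilon_p$, as is usual for passage times [18].

The distances between successive zeros are independent. So the Laplace transform of $S(L)=\langle{\rm sgn}\,s(L)\rangle=\langle(-1)^{n(L)}\rangle$ is
$$\hat S(\lambda)=\frac{D-1}{\lambda(D+1)}=\frac1\lambda-\frac{2}{\lambda(D+1)}.\tag{34}$$
Its rightmost poles are the pair with $(m_1,m_2)=(\frac12,-\frac12)$. By (B), this pair has exactly one threshold, which we call $E_*$. Write $\kappa=\kappa_{1/2,-1/2}$.

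*Above the threshold.* By (11), $|D|$ grows faster than any power along vertical lines, uniformly in vertical strips. We can therefore shift the contour in the inverse transform. The point $\lambda=0$ is regular, and we obtain
$$S(L)=-4\,{\rm Re}\,\frac{e^{\kappa L}}{\kappa D'(\kappa)}+o(e^{L\,{\rm Re}\,\kappa}).\tag{35}$$
So $S$ changes sign infinitely often. The period $2\pi/{\rm Im}\,\kappa$ diverges as $(E-E_*)^{-1/2}$ at the threshold.

*At and below the threshold.* We adapt the non-oscillation argument for delay equations [19]. Write
$$\frac1D=\frac{\varepsilon_0\,\hat g(\lambda)}{\lambda+\varepsilon_0},$$
where $\hat g$ is the Laplace transform of the density $g$ of the sum of exponential variables with $p\ge1$. It is finite for $\lambda>-\varepsilon_1$. For real $b>-\varepsilon_1$, the function
$$\Delta_b(\lambda)=\frac{\hat g(b)-\hat g(\lambda)}{\lambda-b}$$
is the Laplace transform of $\int_L^\infty e^{b(L-x)}g(x)\,dx\ge0$.

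Now $\kappa$ lies in $I_1$, and $D(\kappa)=-1$ means $\kappa+\varepsilon_0+\varepsilon_0\hat g(\kappa)=0$. Using this, we can rewrite (34) as
$$\hat S=\frac{1+\varepsilon_0\Delta_0}{(\lambda-\kappa)(1-\varepsilon_0\Delta_\kappa)}.$$
For large $\lambda$, expand in powers of $\Delta_\kappa$. Every term is the transform of a nonnegative function, and the first is $1/(\lambda-\kappa)$. Hence
$$S(L)\ge e^{\kappa L}>0\qquad\text{for all }L>0.\tag{36}$$

*Position of the threshold.* At $E=0$ it is known exactly that ${\rm Var}\,\tau=\bar\tau^2/3$ [20]. Here $\tau$ is the passage time of $z'=-z^2+V$ from $+\infty$ to $-\infty$. Since ${\rm Var}\,\tau=\sum\varepsilon_p^{-2}$, we get $\varepsilon_0\bar\tau\ge\sqrt3$. Put
$$\eta=\varepsilon_0\sum_{p\ge1}\varepsilon_p^{-1}=\varepsilon_0\bar\tau-1\ge\sqrt3-1 .$$
For $\lambda=-\varepsilon_0x\in I_1$, the product formula gives $|D|\le(x-1)e^{-\eta x}$. Maximizing over $x$, we find $M_1\le e^{-1-\eta}/\eta<1$. By (33), $E_*<0$. This completes the proof of (D).

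*The correlator.* Far from the boundary, the natural observable is
$$K(L)=\lim_{x\to\infty}\langle{\rm sgn}\,s(x)\,{\rm sgn}\,s(x+L)\rangle .$$
By the renewal theorem, the distance from $x$ to the next zero has the limiting density ${\rm Prob}(\tau>x')/\bar\tau$. Conditioning on this distance and using (34) gives $\hat K=1/\lambda-2\hat S/(\bar\tau\lambda)$. As $\hat S(0)=\bar\tau/2$,
$$K(L)=\frac2{\bar\tau}\int_L^\infty S(x)\,dx .$$
Thus $K$ is positive and strictly decreasing for $E\le E_*$, and changes sign infinitely often for $E>E_*$. In the language of spin chains, $E_*$ is a disorder point [21].

## 8. Conclusion

The mutual distribution of two partial solutions was known from [3] in two limiting regions, together with one correction. Eq. (12) gives it at all energies and lengths, and Eq. (19) gives the exponents of all real orders.

The strict monotonicity (33) determines every transition between conjugate and real exponents. There is at most one for each pair, and statement (B) says when it is present. The proposal to detect a transition from the sign of the field holds in a precise form. Sign correlations stop oscillating at a unique energy $E_*<0$, although the density of zeros stays positive and analytic.

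These results concern the white-noise potential. We have not treated lattice models at finite disorder, and we have no closed expression for $E_*$.

## Appendix 1. The conformal mapping

Injectivity of $\ln D$ on $\mathbb C_+$ follows from (17). To find the image, write $\lambda=a+ib$ with $b>0$. By (11),
$${\rm Im}\ln D=\sum_p\arg(a+\varepsilon_p+ib).$$
As $a$ increases, this sum decreases strictly from $+\infty$ to $0$. For each $\nu>0$ it equals $\pi\nu$ at a single point $a(b)$, which is continuous in $b$. By (17), $\ln|D|$ increases with $b$ along this curve.

As $b\to\infty$, the sum diverges at any fixed $a$. So $a(b)\to+\infty$, and $|D|\ge D(a(b))\to\infty$.

As $b\to0$, the sum tends to $0$ for $a>-\varepsilon_0$. For $a\in I_j$ it equals $\pi j+bD'(a)/D(a)+o(b)$. If $j<\nu<j+1$ with $j\ge0$, then $a(b)\to-\varepsilon_j$ and $|D|\to0$. If $\nu=j$, then $a(b)\to\mu_j$ and $|D|\to M_j$. This proves (18).

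For $\lambda\in\mathbb C_+$, the functions $F$ and $G$ have no real zeros, since the Dirichlet problems on half-lines are self-adjoint. Consider the change of $\arg F$ from $+\infty$ to $-\infty$, and that of $\arg G$ from $-\infty$ to $+\infty$. By (10), each equals ${\rm Im}\ln D$ modulo $2\pi$. Each is continuous in $\lambda$ and vanishes for real $\lambda>-\varepsilon_0$. So each equals ${\rm Im}\ln D$ exactly.

## Appendix 2. Moments at large length

Write $y'+iky=re^{i\theta}$, with $\theta$ on the real line. Consider the continuous functions $r^qf(\theta)$ with $f(\theta+\pi)=e^{i\pi\nu}f(\theta)$, normed by the maximum of $|f|$ on $[0,\pi]$. Averaging over the evolution (1) defines a strongly continuous semigroup $P_L$ on this space. By the reflection in Sec. 2, the moment (3) is the value of $P_L(r^qe^{i\nu\theta})$ at $r=1$, $\theta=0$.

The operators $P_L$ are compact, by Tutubalin's argument [22]. The noise generator and its first two commutators with the drift span $\mathfrak{sl}_2$. By Hörmander's theorem, the transfer matrix has a density on the universal cover of $SL(2,\mathbb R)$. The norm of its action has a finite mean, because the equations for $\ln r$ and $\theta$ have bounded coefficients. Replacing the density by smooth functions of compact support therefore approximates $P_L$ in norm by smoothing operators, which are compact.

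For a compact semigroup and any real $b$, the operator $P_L$ is a finite sum of exponentials with polynomial coefficients, up to $O(e^{bL})$ [23, Cor. V.3.2]. Comparison with the Laplace transform (5) identifies these terms and gives (20).

It remains to show that $A(\kappa_{m_1m_2})\neq0$ for $0\le\nu\le1$. For $\nu=0$, the integrand of (15) is positive.

For $\kappa_{m_1m_2}\in\mathbb C_+$ we have
$${\rm Im}(\bar u_-u_-')={\rm Im}\,\kappa_{m_1m_2}\int_{-\infty}^z|u_-|^2dz'>0 .$$
So $\arg G$ increases strictly from $0$ to $\pi\nu$. The argument of the remaining factor in (15) decreases strictly from $\pi\nu$ to $0$. The argument of the integrand therefore stays in an interval shorter than $\pi$, and the integral is nonzero.

Finally, let $\nu=1$ with a real root. Then $G$ changes sign at a single point $z_1$. After multiplication by $e^{-i\arg(z_1+ik)}$, the imaginary part of the integrand has constant sign, and again $A\ne0$.
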